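\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
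Parallel transport around a loop is a convergent series of iterated integrals. We regard it as a function of a unitary connection of arbitrary rank and curvature, and complete the span of these functions to an algebra $\HH(M)$. For every closed connected manifold $M$, we prove that the group of units of $\HH(M)$ is weakly equivalent to the product of $\CC^\times$ with the based loop space of $M$. More generally, the space of projections over $\HH(M)$ is weakly equivalent to Segal's space of points of $M$ labelled by vector spaces, with no group completion. It follows that $M\mapsto\HH(M)$ is fully faithful on homotopy categories. Nothing is assumed about the fundamental group, and no torsion is lost. The proof rewrites a projection in terms of zigzag words in a pencil of operators, and removes the zigzags by linearization and convexity.
\end{abstract}

\title{Recovering the homotopy type of a manifold from its curved holonomy algebra}
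\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold, and let $P_{x,y}M$ be the space of smooth paths from $x$ to $y$. Chen's iterated integrals \cite{C} describe this space in terms of differential forms on $M$. They compute its real cohomology when $M$ is simply connected, and in general they compute the unipotent completion of $\pi_1M$. The basic example is the parallel transport of a connection $d+\theta$,
\begin{equation}\label{eq:chen}
P(\gamma)=\sum_{j\ge0}(-1)^j\int_{t_1\le\dots\le t_j}\theta(\dot\gamma(t_j))\cdots\theta(\dot\gamma(t_1))\,dt_1\cdots dt_j .
\end{equation}
Glass and Redden \cite{GR} extended the iterated integral to forms with values in the endomorphisms of a bundle with a non-flat connection. They used it to model forms on the space of all paths, which retracts onto $M$. They also proposed finding curved models for loop spaces and other mapping spaces, and a homotopy theory in which to interpret them.

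This paper determines how much topology the curved, non-commutative theory contains when all connections are used at once. We regard $P(\gamma)$ as a function of a unitary connection of any finite rank. We then complete the linear span of these functions, using uniform convergence on families in which the curvature and its covariant derivative are bounded. The result is a space $\HH(x,y)$, which for $x=y$ is the \emph{holonomy algebra} $\HH(M)$. It can also be described without paths, as the algebra of natural endomorphisms of one fiber of a bundle with connection (Proposition \ref{prop:natural}).

The circle shows what to expect. A connection on $S^1$ is a unitary matrix up to conjugacy, and $\HH(S^1)$ is the algebra of continuous functions on $U(1)$. Every invertible function can be deformed to a monomial, and its winding number is an element of $\pi_1S^1$. On a general manifold, it is not clear that an invertible sum $\sum c_iP(\gamma_i)$ should single out any homotopy class of paths. We prove that it does, and that the same is true in families. Convergence is essential here: if \eqref{eq:chen} is treated as a formal series, the series with constant term $1$ form a contractible group.

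Several earlier constructions are close to ours. Connections are determined by their holonomy \cite{Bar}, and algebras of holonomies for a fixed structure group appear in \cite{AL,AG}. Kapranov \cite{Kap} treats transports as functions of matrices of all sizes. These works do not concern the homotopy type of the group of units. Higher Riemann--Hilbert correspondences, for flat \cite{BS} and non-flat \cite{HP} superconnections, and schematic homotopy types \cite{Toe} pass to complexes over a field. Among algebraic models that retain torsion, Mandell \cite{Man} treats nilpotent spaces of finite type, and Yuan \cite{Yua} obtains a fully faithful functor on simply connected finite complexes. Rivera--Wierstra--Zeinalian \cite{RWZ} allow any fundamental group and work one field at a time. Our invariant is an ungraded topological algebra over $\CC$, with no differential or coproduct.

Section \ref{section algebra} defines $\HH(M)$ and its tautological connection. Section \ref{section projections} introduces a map $\alpha$ from Segal's configuration space \cite{Seg} to the projections over $\HH(M)$. This map sends points $x_i$ labelled by vector spaces $V_i$ to the functor $E\mapsto\bigoplus V_i\otimes E_{x_i}$. It is modelled on the assembly map for group $C^*$-algebras; see \cite{Cun} for a related use of universal algebras at the level of $K$-groups.

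Section \ref{section zigzag} contains the main computation, which takes place in a universal algebra of zigzag words $\Delta_{i_1}\Delta_{i_2}^*\Delta_{i_3}\cdots$. We shorten these words by Higman's linearization \cite{Hig}, used in families as in the Atiyah--Bott proof of periodicity \cite{AB}. We then apply two separation arguments. The first adapts a criterion of Klep--Pascoe--Vol\v{c}i\v{c} for a pencil to have full rank \cite{KPV}. The second is a similarity criterion of the type proved by Shalit--Shamovich \cite{SS}. In each case the solutions form a convex set, and this turns the criterion into a deformation. Section \ref{section chen} transfers the computation to $\HH(M)$, and Section \ref{section finale} draws the consequences.

Theorems \ref{thm:paths}, \ref{thm:segal} and \ref{thm:faithful} give the following. Here $\K$ denotes the compact operators, and $ku_*$ is connective $K$-homology.

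\begin{theorem}
Let $M$ and $N$ be closed connected smooth manifolds with basepoints.
\begin{enumerate}[(1)]
\item For all $x,y\in M$, the map
\[ \CC^\times\times P_{x,y}M\longrightarrow\HH(x,y)^\times,\qquad (z,\gamma)\longmapsto zP(\gamma), \]
to the space of invertible elements is a weak homotopy equivalence.
\item The map $\alpha\colon\Hom(C(M),\K)\to\Proj(\HH(M)\otimes\K)$ is a weak homotopy equivalence. In particular, every projection over $\HH(M)$ is equivalent to a free one, and
\[ \colim_n\pi_jU_n(\HH(M))\cong ku_{j+1}(M). \]
\item Based homotopy classes of maps $N\to M$ correspond bijectively to homotopy classes of augmented homomorphisms $\HH(N)\to\HH(M)$. In particular, $M$ and $N$ are homotopy equivalent if and only if their augmented holonomy algebras are.
\end{enumerate}
\end{theorem}

We also obtain models for the free loop space and for other mapping spaces. These are models of the spaces themselves. We do not construct the complexes of forms or the model structure on curved dgas suggested in \cite{GR}.

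\section{The Holonomy Algebra}\label{section algebra}

Fix a basepoint $o\in M$ and an embedding $M\subset\RR^d$, and give $M$ the induced metric. A \emph{unitary connection} is a Hermitian bundle $E\to M$ of finite rank with a metric connection $\nabla$. If $R$ is its curvature, we set
\[ |E|=\sup_M\|R\|+\sup_M\|\nabla R\|, \]
using operator norms. A bound on $|E|$ places no bound on the rank.

\begin{definition}
For a piecewise smooth path $\gamma$ from $x$ to $y$, let $P(\gamma)$ be the family of parallel transports $E_x\to E_y$, indexed by all unitary connections. For any family of linear maps $a=(a_E\colon E_x\to E_y)$ and any integer $k\ge1$, put
\[ \|a\|_k=\sup_{|E|\le k}\|a_E\|. \]
Let $\HH(x,y)$ be the space of families that can be approximated, in each of these seminorms, by finite linear combinations of the $P(\gamma)$. The \emph{\underline{holonomy algebra}} is $\HH=\HH(M)=\HH(o,o)$. Evaluation on the trivial line bundle with its trivial connection gives the \emph{\underline{augmentation}} $\chi\colon\HH(x,y)\to\CC$.
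\end{definition}

These spaces and their topologies do not depend on the metric. Let $\HH_k$ be the $C^*$-algebra generated by the transports around loops at $o$ inside $\prod_{|E|\le k}\End(E_o)$. The restriction maps $\HH_{k+1}\to\HH_k$ are onto, and $\HH=\lim\HH_k$.

\begin{definition}
A \emph{\underline{tower}} is a sequence of surjective unital $*$-homomorphisms of $C^*$-algebras $\cdots\to D_2\to D_1$. We write $D=\lim D_k$ and $D\otimes\K=\lim(D_k\otimes\K)$. The tower is \emph{augmented} if $D_1$ has a chosen character $\chi$.

A \emph{homomorphism} $\HH\to D$ is a continuous unital $*$-homomorphism, and it is \emph{augmented} if it commutes with $\chi$. A \emph{\underline{homotopy}} is a family of homomorphisms $\varphi_t$, $t\in[0,1]$, such that each $t\mapsto\varphi_t(a)$ is continuous and, for each $k$, the maps $\HH\to D_k$ all factor through one $\HH_l$. Homotopy classes of augmented homomorphisms are taken through augmented homomorphisms.
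\end{definition}

A unital $C^*$-algebra is regarded as a constant tower. We use the same symbol for a homomorphism and its extensions to matrices and to functions.

\subsection{Connections over a $C^*$-algebra}
Call a Banach-space-valued form on $M$ \emph{regular} if both the form and its distributional exterior derivative are Lipschitz. Regular forms with values in a $C^*$-algebra are closed under products and $d$, and regular functions are the functions of class $C^{1,1}$. By a partition of unity and convolution, a regular form $\theta$ is a uniform limit of smooth forms $\theta'$ such that the $C^1$ norms of $\theta'$ and $d\theta'$ are bounded in terms of the Lipschitz norms of $\theta$ and $d\theta$.

\begin{definition}
A \emph{\underline{connection over}} a unital $C^*$-algebra $D$ is a pair $\nabla=(e,\omega)$, where $e\colon M\to D$ is a regular projection-valued function and $\omega=e\omega e=-\omega^*$ is a regular $1$-form. It acts on sections $\xi=e\xi$ by $\nabla\xi=e\,d\xi+\omega\xi$. A connection over a tower is a compatible sequence of connections over the $D_k$.
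\end{definition}

Put $\theta=\omega+(2e-1)de$. Then $d+\theta$ is the direct sum of $\nabla$ and $(1-e,0)$. Restricting \eqref{eq:chen} to the first summand gives the transport $P^\nabla(\gamma)$. This is a partial isometry from $e(\gamma(0))$ to $e(\gamma(1))$, and it is continuous in $\gamma$ for the $C^1$ topology.

\begin{prop}\label{prop:hol}
The assignment $P(\gamma)\mapsto P^\nabla(\gamma)$ extends to a homomorphism $\hol_\nabla\colon\HH\to e(o)De(o)$. The holonomies of $(e,(1-t)\omega_0+t\omega_1)$ form a homotopy.
\end{prop}
\begin{proof}
It is enough to treat $d+\theta$. Let $a=\sum c_iP(\gamma_i)$. We claim that
\begin{equation}\label{eq:bound}
\Big\|\sum c_iP^{d+\theta}(\gamma_i)\Big\|\le\|a\|_k,
\end{equation}
where $k$ depends only on bounds for the Lipschitz norms of $\theta$ and $d\theta$. Since
\begin{equation}\label{eq:duhamel}
\|P^{d+\theta}(\gamma)-P^{d+\theta'}(\gamma)\|\le\operatorname{length}(\gamma)\,\|\theta-\theta'\|_\infty,
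\end{equation}
we may assume that $\theta$ is smooth.

Represent $D$ faithfully on a Hilbert space, and let $\varpi$ be a projection of finite rank. The form $\varpi\theta\varpi$ defines a unitary connection $E$ on a trivial bundle, with $|E|\le k$ for some $k$ of the required kind that is independent of $\varpi$. If $\xi(t)$ is parallel along $\gamma$ for $d+\theta$, then $\varpi\xi(t)$ satisfies the transport equation of $E$ up to the error $\varpi\theta(\dot\gamma)(1-\varpi)\xi(t)$. This tends to zero uniformly in $t$ as $\varpi\to1$ strongly. So the transports of $E$ converge strongly to those of $d+\theta$, which proves \eqref{eq:bound}. The statement about homotopies follows from \eqref{eq:bound} and \eqref{eq:duhamel}.
\end{proof}

\subsection{The tautological connection}
Cover $M$ by balls $U_1,\dots,U_r$, with $o$ lying only in $U_1$. For $x\in U_i$ choose a path $\gamma_{i,x}$ from $x$ to $o$ that depends smoothly on $x$, with $\gamma_{1,o}$ constant. Choose smooth functions $\phi_i\ge0$, supported in $U_i$, with $\sum\phi_i^2=1$. Let $\be\in\RR^r$ be the first basis column. Let $O(x)$ be the rotation that takes $(\phi_i(x))_i$ to $\be$ and fixes the vectors orthogonal to both. It is smooth in $x$, and $O(o)=1$. Define
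\begin{equation}\label{eq:iota}
\iota(x)=O(x)\big(\phi_i(x)P(\gamma_{i,x})\big)_{i}\in\HH(x,o)^r,\qquad Q(x)=\iota(x)\iota(x)^*\in\Mat_r(\HH).
\end{equation}
Then $\iota^*\iota=1$, $\chi(\iota(x))=\be$ and $\iota(o)=\be$. We identify $\HH$ with the corner of $\Mat_r(\HH)$ cut out by $Q(o)=\be\be^T$.

For each $E$, the column $\iota$ embeds $E$ isometrically in the trivial bundle with fiber $E_o^r$. It carries the connection of $E$ to $(Q,\omega)$, where $\omega=\iota(\nabla\iota^*)Q$.

\begin{prop}\label{prop:taut}
The pair $(Q,\omega)$ is a connection over $\Mat_r(\HH)$. Its transport along a path from $x$ to $y$ is $\iota(y)P(\gamma)\iota(x)^*$. In particular, its holonomy is the identity of $\HH$.
\end{prop}
\begin{proof}
The covariant derivative of parallel transport in the direction of a vector field $V$ along $\gamma$ is
\[ \nabla_VP(\gamma)=\int_0^1P(\gamma|_{[t,1]})\,R(\dot\gamma(t),V(t))\,P(\gamma|_{[0,t]})\,dt \]
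by \cite[Proposition 5.4]{GR}. Differentiating once more produces only transports, $R$, $\nabla R$, and derivatives of the family of paths. Hence the first two covariant derivatives of $\iota$ are bounded in terms of $|E|$ alone. Since
\[ d\omega=\nabla\iota\wedge(\nabla\iota^*)Q+\iota R\iota^*-\iota(\nabla\iota^*)\wedge dQ, \]
the forms $Q$, $dQ$, $\omega$ and $d\omega$ are bounded in $C^1$, uniformly over $|E|\le k$. So $Q$ and $\omega$ are regular as forms with values in $\prod_{|E|\le k}\End(E_o^r)$.

For a smooth curve $\gamma$ starting at $x$, the value $\omega(\dot\gamma(0))$ is the derivative at $t=0$ of
\[ \iota(x)P(\gamma|_{[0,t]})^*\iota(\gamma(t))^*Q(x)\in\Mat_r(\HH). \]
The difference quotients converge uniformly over $|E|\le k$, by the bound on second derivatives. Thus $\omega$ takes values in the closed subalgebra $\Mat_r(\HH_k)$, and then so do $dQ$ and $d\omega$. The formula for the transport holds for each $E$.
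\end{proof}

For any connection $\nabla=(e,\omega')$ over $D$, let $\iota^\nabla(x)\in D^r$ be given by \eqref{eq:iota} with $P^\nabla$ in place of $P$. It is continuous in $x$, and
\begin{equation}\label{eq:iotanabla}
(\iota^\nabla)^*\iota^\nabla=e,\qquad\iota^\nabla(\iota^\nabla)^*=\hol_\nabla(Q),\qquad\iota^\nabla(o)=\be\,e(o).
\end{equation}
The next statement is not needed later, but it shows that $\HH$ is intrinsic. An \emph{isomorphism} of connections is a continuous family of partial isometries between the two projections that intertwines the transports.

\begin{prop}\label{prop:natural}
Suppose we are given an element $a_\nabla\in e(o)De(o)$ for every connection over every unital $C^*$-algebra. Suppose these elements are compatible with isomorphisms and with all $*$-homomorphisms, unital or not. Then $a_\nabla=\hol_\nabla(a)$ for a unique $a\in\HH$.
\end{prop}
\begin{proof}
Evaluating on $(Q,\omega)$ over each $\Mat_r(\HH_k)$ determines $a$. Given $\nabla$, the matrix $\iota^\nabla\be^T$ is an isomorphism from $\nabla$, placed in the corner of $\Mat_r(D)$, to $\hol_\nabla(Q,\omega)$. It is the identity at $o$, so $a_\nabla=\hol_\nabla(a)$.
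\end{proof}

\begin{remark}
By Proposition \ref{prop:taut}, the curvature is a continuous $2$-form with values in the algebras $\HH(x,x)$. So if the entries of a zigzag monomial of \cite{GR} are units and copies of $R$, its curved iterated integral, evaluated on tangent vectors at a path starting at $o$, is an element of $\HH$.
\end{remark}

\subsection{Homotopies of homomorphisms}
Connections on a fixed bundle form an affine space. This gives the following criterion.

\begin{prop}\label{prop:interpolate}
Let $\varphi_0,\varphi_1\colon\HH\to D$ be homomorphisms to a tower. Suppose $u\colon M\to\Mat_r(D)$ is continuous, with $u^*u=\varphi_0(Q)$, $uu^*=\varphi_1(Q)$ and $u(o)=\be\be^T$. Then $\varphi_0$ and $\varphi_1$ are homotopic. If they are augmented and $\chi(u)=\be\be^T$, the homotopy can be chosen to be augmented.
\end{prop}
\begin{proof}
We first construct compatible polynomial functions $b_k\colon M\to\Mat_r(D_k)$ with $b_k(o)=\be\be^T$ and $\|b_k-u_k\|_\infty<1$. Begin with $D_0=0$ or, in the augmented case, with $D_0=\CC$ and $b_0=\be\be^T$. Given $b_k$, lift $b_k-u_k$ to a continuous function of norm less than $1$ that vanishes at $o$, and add $u_{k+1}$. This gives a continuous lift $\tilde b$ of $b_k$. Also choose a polynomial lift $b'$ with $b'(o)=\be\be^T$. The difference $\tilde b-b'$ vanishes at $o$ and has entries in the kernel of $D_{k+1}\to D_k$. Approximate it closely by a polynomial with the same two properties, and add $b'$ to obtain $b_{k+1}$.

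Write $(Q_i,\omega_i)=\varphi_i(Q,\omega)$. This connection has holonomy $\varphi_i$. The function $a=Q_1bQ_0$ is regular and satisfies $\|a_k-u_k\|_\infty<1$ for every $k$. Hence $w=a(a^*a+1-Q_0)^{-1/2}$ is a regular partial isometry from $Q_0$ to $Q_1$, with $w(o)=\be\be^T$. It pulls $(Q_1,\omega_1)$ back to
\[ \big(Q_0,\ w^*(dw)Q_0+w^*\omega_1w\big), \]
which again has holonomy $\varphi_1$. Join this connection to $(Q_0,\omega_0)$ by a straight line and apply Proposition \ref{prop:hol}. In the augmented case, $\chi$ sends every connection on the line to the trivial one.
\end{proof}

\section{Projections and Configurations}\label{section projections}

Let $1_n\in\K=\K(\ell^2)$ be the projection onto the first $n$ coordinates. We write $\Pi\sim\Pi'$ if $\Pi=z^*z$ and $\Pi'=zz^*$ for some $z$. For families of projections, $z$ is required to be continuous.

\begin{definition}
For an augmented tower $D$, let $Y_n(D)$ be the space of projections $\Pi\in D\otimes\K$ with $\chi(\Pi)=1_n$. Its basepoint is $1_n$.
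\end{definition}

If two projections in a $C^*$-algebra satisfy $\|\Pi-\Pi'\|<1$, let $u(\Pi',\Pi)$ be the unitary part of $\Pi'\Pi+(1-\Pi')(1-\Pi)$. It conjugates $\Pi$ to $\Pi'$, is continuous in both arguments, commutes with homomorphisms, and equals $1$ when $\Pi=\Pi'$. We need the following variants of standard facts \cite[Chapters 3--4]{Bla}.

\begin{lemma}\label{lem:proj}
Let $D$ be an augmented tower.
\begin{enumerate}[(1)]
\item Every path in $Y_n(D)$ has the form $u_t\Pi_0u_t^*$, where $u_t\in1+D\otimes\K$ is a path of unitaries with $u_0=1$ and $\chi(u_t)=1$.
\item Two points $\Pi,\Pi'\in Y_n(D)$ are joined by a path if and only if $\Pi=z^*z$ and $\Pi'=zz^*$ for some $z$ with $\chi(z)=1_n$.
\item Both statements hold for based or unbased families over a compact space. Each map $Y_n(D_{k+1})\to Y_n(D_k)$ is a Serre fibration.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a single $C^*$-algebra, multiply the unitaries $u(\cdot,\cdot)$ along a fine subdivision of the interval. The result is $1$ modulo any ideal modulo which $\Pi_t$ is constant. For a tower, suppose $u_t$ has been found at level $k$, and lift it to a path of unitaries $\tilde u_t$ at level $k+1$ with $\tilde u_0=1$. The path $\tilde u_t^*\Pi_t\tilde u_t$ is constant at level $k$, so it is implemented by unitaries $u_t'$ that equal $1$ at level $k$. Use $\tilde u_tu_t'$.

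(2) Given a path, take $z=u_1\Pi$. Conversely, consider the column
\begin{equation}\label{eq:rotate}
z_t=\begin{pmatrix}\cos t&\sin t\\-\sin t&\cos t\end{pmatrix}\begin{pmatrix}\Pi\cos t\\ z\sin t\end{pmatrix},\qquad0\le t\le\pi/2.
\end{equation}
The projections $z_tz_t^*$ join $\Pi\oplus0$ to $\Pi'\oplus0$, and their image under $\chi$ is constant. Choose a unitary $\ell^2\oplus\ell^2\to\ell^2$ that is the identity on $\CC^n\oplus0$. Its restriction to the first summand is joined to the identity by a strongly continuous path of isometries fixing $\CC^n$. Conjugation by that path is continuous on $D\otimes\K$, so we obtain a path from $\Pi$ to $\Pi'$.

(3) Based maps $S\to Y_n(D)$ are the points of $Y_n(D^S)$, where $D^S_k$ consists of the functions $S\to D_k$ that are scalar at the basepoint and have constant image under $\chi$. For unbased maps, add a disjoint basepoint. The fibration property follows by lifting the path of unitaries in (1).
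\end{proof}

\begin{definition}
The \emph{\underline{configuration space}} $C_n=C_n(M)$ is the space of unital $*$-homomorphisms $\rho\colon C(M)\to\Mat_n(\CC)$. Its basepoint is $g\mapsto g(o)1_n$.
\end{definition}

A point of $C_n$ is a finite subset of $M$ labelled by an orthogonal decomposition of $\CC^n$. Applying $\rho$ to the coordinate functions identifies $C_n$ with the set of commuting Hermitian tuples $X\in\Mat_n(\CC)^d$ whose joint spectrum lies in $M$. It is compact and path connected, and $C_1=M$.

\begin{lemma}\label{lem:enr}
The set $C_n$ is a retract of a neighborhood in $\Mat_n(\CC)^d$.
\end{lemma}
\begin{proof}
Choose a compact polyhedron $M'\subset\RR^d$ that retracts onto $M$. By functoriality, $C_n(M')$ retracts onto $C_n(M)$. The set $C_n(M')$ is a polynomial image of $U(n)\times(M')^n$. It is therefore compact and semialgebraic, hence triangulable, hence a neighborhood retract.
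\end{proof}

For any $C^*$-algebra $D$, a point $\rho\in C_n$ gives a homomorphism $\rho_*=\rho\otimes\mathrm{id}\colon C(M,D)\to\Mat_n(D)$. Order the basis of $\CC^n\otimes\CC^r$ so that $\CC^n\otimes\be$ comes first. We obtain a continuous based map
\begin{equation}\label{eq:alpha}
\alpha\colon C_n\longrightarrow Y_n(\HH),\qquad\alpha(\rho)=\rho_*(Q).
\end{equation}
The next two sections prove that $\alpha$ is a weak equivalence. The integer $n\ge1$ is fixed in both.

\section{Zigzags of Operators}\label{section zigzag}

\begin{definition}
Let $c\ge1$. A \emph{\underline{$c$-pencil}} consists of Hilbert spaces $H,K$ and operators $\Delta_0,\dots,\Delta_d\colon H\to K$ of norm at most $c$, such that
\[ \Delta(x)=\Delta_0+\sum_{i=1}^dx_i\Delta_i \]
is bounded below by $c^{-1}$ for every $x\in M$. Let $\Z_c$ be the universal unital $C^*$-algebra generated by projections $p,q$ with $p+q=1$ and elements $\Delta_i=q\Delta_ip$, subject to $\|\Delta_i\|\le c$ and $\Delta(x)^*\Delta(x)\ge c^{-2}p$ for $x\in M$.
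\end{definition}

The representations of $\Z_c$ are the $c$-pencils. The property we will exploit is that a $c$-pencil remains a $c$-pencil when it is restricted to \emph{any} closed subspace of $H$.

There are quotient maps $\Z_{c'}\to\Z_c$ for $c'\ge c$. We write $s$ for the representation with $H=K=\CC$ and $\Delta(x)=1$; it sends each corner of $\Z_c$ to $\CC$. Put $G_{ij}=\Delta_i^*\Delta_j$. The words in the $G_{ij}$, including the empty word $p$, span a dense subspace of $p\Z_cp$. Multiplying them on the left by the $\Delta_i$ gives the zigzag words, which span a dense subspace of $q\Z_cp$. We usually write $1$ for the unit of $p\Z_cp$.

\begin{definition}
Consider square matrices $F=\binom AL$ of size $n+m$, where the first $n$ rows $A$ have entries in $q\Z_cp$ and the last $m$ rows $L$ have entries in $p\Z_cp$.
\begin{itemize}
\item $F$ is \emph{\underline{injective}} if $F^*F$ is invertible in $\Mat_{n+m}(p\Z_cp)$. Its \emph{cokernel} is then the projection $(q1_n\oplus p1_m)-F(F^*F)^{-1}F^*$.
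\item $F$ is \emph{\underline{linear}} if the entries of $A$ are linear combinations of the $\Delta_i$, and those of $L$ are linear combinations of $1$ and the $G_{ij}$.
\end{itemize}
Let $T_m(c)$ be the space of injective matrices with $s(F)=1$, and let $T_m^\lin(c)$ be the subspace of linear ones.
\end{definition}

If $F$ is injective, then $s(F)$ is invertible. So any homotopy through injective matrices can be \emph{normalized} by $F\mapsto Fs(F)^{-1}$, and this preserves linearity. We include $T_m(c)$ in $T_{m+1}(c)$ by $F\mapsto F\oplus1$, and we write $\pi_jT(c)=\colim_m\pi_jT_m(c)$.

The $\Delta_i$ are linearly independent, as the pencil $\Delta(x)=(1,x)\colon\CC\to\CC^{d+1}$ shows. Hence $T_0^\lin(c)$ is identified with the set of $X\in\Mat_n(\CC)^d$ for which
\[ \Delta(X)=1\otimes\Delta_0+\sum_iX_i\otimes\Delta_i \]
is injective. This set is open and invariant under simultaneous conjugation by $GL_n(\CC)$. It contains $C_n$, by diagonalization. We will study the three inclusions
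\[ C_n\subset T_0^\lin(c)\subset T_m^\lin(c)\subset T_m(c), \]
working from right to left.

\subsection{Linearization}
Suppose the $(a,b)$ entry of a matrix $F$ contains a term $\mu g$. Let $\delta_a$ and $\delta_b$ be the corresponding basis columns. For $0\le\tau\le1$ we have
\begin{equation}\label{eq:higman}
\begin{pmatrix}1&\tau\mu\delta_a\\0&1\end{pmatrix}
\begin{pmatrix}F&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\tau g\delta_b^T&1\end{pmatrix}
=\begin{pmatrix}F-\tau^2\mu g\,\delta_a\delta_b^T&\tau\mu\delta_a\\-\tau g\delta_b^T&1\end{pmatrix}.
\end{equation}
The outer factors are invertible. At $\tau=1$, the term $\mu g$ has been replaced by the shorter terms $\mu$ and $g$. Repeating this step makes any polynomial matrix linear. This is Higman's linearization.

\begin{prop}\label{prop:linearize}
The map $\colim_m\pi_jT_m^\lin(c)\to\pi_jT(c)$ is a bijection for all $j\ge0$.
\end{prop}
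\begin{proof}
Let $S$ be a closed disk of any dimension, and let $F\colon(S,\partial S)\to(T_m(c),T_m^\lin(c))$ be a map of pairs. It suffices to deform $F$ into the linear matrices, as a map of pairs, after increasing $m$.

Extend $F|_{\partial S}$ to a map $F'$ from $S$ to the vector space of all linear matrices. The difference $F-F'$ is a uniform limit of finite sums of terms, each of which is a word in one matrix entry multiplied by a continuous function that vanishes on $\partial S$. Injectivity is an open condition. After a straight-line homotopy fixed on $\partial S$, we may therefore assume that $F-F'$ is such a finite sum.

Apply \eqref{eq:higman} to each nonlinear term. Take $g$ to be its last factor $G_{ij}$, and include the coefficient function in $\mu$. On $\partial S$ we have $\mu=0$, so the matrix stays linear there for all $\tau$. Any new nonlinear term again has a coefficient that vanishes on $\partial S$. After finitely many steps the whole family is linear. Normalizing the resulting homotopy finishes the proof.
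\end{proof}

\subsection{Removing the extra rows}
We write $B>0$ if $B$ is positive and invertible, and $\real B=\frac12(B+B^*)$.

\begin{lemma}\label{lem:multiplier}
A linear matrix $F=\binom AL$ is injective if and only if there is a scalar $m\times(n+m)$ matrix $\Lambda$ such that
\begin{equation}\label{eq:multiplier}
A^*A+\real(\Lambda^*L)>0.
\end{equation}
In that case $A^*A+\Lambda^*\Lambda>0$ as well.
\end{lemma}
\begin{proof}
Suppose \eqref{eq:multiplier} holds. In a faithful representation, there is $\delta>0$ with
\[ \delta\le\|A\psi\|^2+\|L\psi\|\,\|\Lambda\psi\| \]
for all unit vectors $\psi\in H^{n+m}$. So both $\binom AL$ and $\binom A\Lambda$ are bounded below.

Now suppose that no such $\Lambda$ exists. The elements $A^*A+\real(\Lambda^*L)$ form a real affine space that misses the open convex cone of positive invertible elements. By the Hahn--Banach theorem, some state of $\Mat_{n+m}(p\Z_cp)$ is nonpositive on this affine space. It must vanish on every $\real(\Lambda^*L)$ and on $A^*A$. Extend it to $\Mat_{n+m}(\Z_c)$ by compression, and apply the GNS construction. We obtain a $c$-pencil and a nonzero vector $\psi\in H^{n+m}$ such that
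\[ A\psi=0,\qquad\langle(L\psi)_a,\psi_b\rangle=0\quad\text{for all }a,b. \]

Restrict the pencil to the span $H'$ of the components $\psi_b$. This does not change $A\psi$, and it replaces each $G_{ij}$ by its compression to $H'$. Because $L$ is linear, each $(L\psi)_a$ is replaced by its projection to $H'$, which is zero. So $F\psi=0$ for the restricted pencil, and $F$ is not injective.
\end{proof}

\begin{prop}\label{prop:retract}
The space $T_m^\lin(c)$ deformation retracts onto $T_0^\lin(c)$.
\end{prop}
\begin{proof}
Condition \eqref{eq:multiplier} is convex in $\Lambda$ and open in $F$. On the closed subset $T_0^\lin(c)$ it holds for $\Lambda=(0\ \ 1_m)$. A partition of unity therefore gives a continuous solution $\Lambda(F)$ that takes this value on $T_0^\lin(c)$.

Put $L_\tau=(1-\tau)L+\tau\Lambda$. Then
\[ A^*A+\real(\Lambda^*L_\tau)=(1-\tau)\big(A^*A+\real(\Lambda^*L)\big)+\tau\big(A^*A+\Lambda^*\Lambda\big)>0, \]
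so $\binom A{L_\tau}$ is injective. Normalize this homotopy. At $\tau=1$ the last $m$ rows are scalar, so the normalized matrix has the form
\[ \begin{pmatrix}\Delta(X)&A'\\0&1_m\end{pmatrix},\qquad s(A')=0. \]
Such a matrix is injective exactly when $\Delta(X)$ is, so we can finish by scaling $A'$ to zero. Both homotopies fix $T_0^\lin(c)$.
\end{proof}

\subsection{Making the matrices commute}

\begin{lemma}\label{lem:similar}
Let $U$ be an open neighborhood of $C_n$ in $\Mat_n(\CC)^d$. For all sufficiently large $c'$, there is a deformation of $T_0^\lin(c')$ within itself that fixes $C_n$ and ends in $U$.
\end{lemma}
\begin{proof}
Call a noncommutative polynomial $g\in\CC\langle x_1,\dots,x_d\rangle$ \emph{small} if $\sup_M|g|<1$. Suppose $\|g(X)\|\le1$ for every small $g$. By the Stone--Weierstrass theorem, $g\mapsto g(X)$ then defines a unital contractive homomorphism on $C(M)$. This is a $*$-homomorphism, so $X\in C_n$. Each condition $\|g(X)\|\le1$ is closed, and the conditions coming from small multiples of the coordinates define a compact set. Hence there are small polynomials $g_1=0,g_2,\dots,g_\nu$ such that
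\begin{equation}\label{eq:finite}
\|g_i(X)\|\le1\ \text{ for all }i\quad\Longrightarrow\quad X\in U.
\end{equation}

Let $\epsilon_i$ be the projection of $(\CC^n)^\nu$ onto its $i$th summand. For $W\in U(\nu n)$, the matrix polynomial
\[ f_W=1-\sum_ig_i\otimes W\epsilon_i \]
is invertible at every point of $M$. Apply \eqref{eq:higman} over the free algebra. This multiplies $f_W\oplus1$ on both sides by invertible polynomial matrices, and produces a square matrix $\ell_W$ that is affine in $x_1,\dots,x_d$ and continuous in $W$. By compactness, every $\ell_W$ is a $c'$-pencil once $c'$ is large. For $X\in T_0^\lin(c')$, it follows that $\ell_W(X)$ is invertible, and hence that $f_W(X)$ is invertible, for all $W$.

Fix such an $X$, and abbreviate $g_i(X)$ to $g_i$. We claim that there is a Hermitian matrix $B$ with
\begin{equation}\label{eq:stein}
B-g_i^*Bg_i>0\qquad(i=1,\dots,\nu).
\end{equation}
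If not, separation gives positive semidefinite matrices $\Sigma_i$, not all zero, such that
\[ \sum_i\operatorname{tr}\Sigma_i(B-g_i^*Bg_i)=0\quad\text{for all }B. \]
This says that $\sum\Sigma_i=\sum g_i\Sigma_ig_i^*$. Put $\Psi=(\Sigma_1^{1/2},\dots,\Sigma_\nu^{1/2})$ and $\Phi=\sum g_i\Psi\epsilon_i$. Then $\Psi\Psi^*=\Phi\Phi^*$, so $\Psi=\Phi W^T$ for some $W\in U(\nu n)$. Thus
\[ \Psi=\sum_ig_i\Psi(W\epsilon_i)^T. \]
Viewed as a vector in $\CC^n\otimes\CC^{\nu n}$, the matrix $\Psi$ is a nonzero element of the kernel of $f_W(X)$. This contradiction proves the claim.

Since $g_1=0$, every solution $B$ is positive definite. Condition \eqref{eq:stein} is convex in $B$ and open in $X$, and $B=1$ is a solution on $C_n$. So there is a continuous solution $B(X)$ that equals $1$ on $C_n$. Put
\[ B_\tau=(1-\tau)1+\tau B(X),\qquad X_\tau=B_\tau^{1/2}XB_\tau^{-1/2}. \]
This deformation preserves $T_0^\lin(c')$ and fixes $C_n$. By \eqref{eq:stein} we have $\|g_i(X_1)\|<1$ for all $i$, so $X_1\in U$ by \eqref{eq:finite}.
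\end{proof}

\begin{theorem}\label{thm:zigzag}
For every $c$ there is $c'\ge c$ with the following two properties, for all $j\ge0$.
\begin{enumerate}[(1)]
\item The map $\pi_jC_n\to\pi_jT(c')$ is injective.
\item The images of $\pi_jC_n$ and $\pi_jT(c')$ in $\pi_jT(c)$ are equal.
\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions \ref{prop:linearize} and \ref{prop:retract}, we may replace $T$ by $T_0^\lin$. By Lemma \ref{lem:enr}, there is a retraction $\varrho\colon U\to C_n$ of an open neighborhood. Shrink $U$ so that each segment from $X$ to $\varrho(X)$ lies in $T_0^\lin(c)$. Lemma \ref{lem:similar} then gives $c'\ge c$ and a retraction $T_0^\lin(c')\to C_n$. Inside $T_0^\lin(c)$, this retraction is homotopic to the inclusion, relative to $C_n$. Both claims follow.
\end{proof}

\section{From Connections to Zigzags and Back}\label{section chen}

The cokernels of a pencil form a bundle with a natural connection. In $\Z_c$, put
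\[ v(x)=\Delta(x)\big(\Delta(x)^*\Delta(x)\big)^{-1/2},\qquad e(x)=q-v(x)v(x)^*,\qquad\theta=e\,de+v\,dv^*. \]
These are smooth, $v^*v=p$, and $\theta^*=-\theta$. Write $v_o=v(o)$ and $e_o=e(o)$. Let
\[ h\colon\HH\to e_o\Z_ce_o\qquad\text{and}\qquad h_t\colon\HH\to q\Z_cq \]
be the holonomies of $(e,0)$ and $(q,t\theta)$. The connection $(q,\theta)$ acts by $\xi\mapsto e\,d(e\xi)+v\,d(v^*\xi)$. It restricts to $(e,0)$ on the cokernel, and $v$ is parallel for it. Also $s(\theta)=0$. Therefore
\begin{equation}\label{eq:ht}
h_0(a)=\chi(a)q,\qquad h_1(a)=h(a)+\chi(a)v_ov_o^*,\qquad s\circ h_t=\chi.
\end{equation}
All of this is compatible with the maps $\Z_{c'}\to\Z_c$.

\subsection{A projection gives an injective matrix}

\begin{prop}\label{prop:forward}
Suppose the homotopy $h_t$ factors through $\HH_l$. Then there is a continuous map $f\colon Y_n(\HH_l)\to T_0(c)$ with the following properties.
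\begin{enumerate}[(1)]
\item The cokernel of $f(\Pi)$ is equivalent to $h(\Pi)$, continuously in $\Pi$.
\item The map $f\circ\alpha$ is homotopic to the inclusion $C_n\subset T_0(c)$.
\end{enumerate}
\end{prop}
\begin{proof}
Augment $q\Z_cq$ by $s$. By \eqref{eq:ht}, the projections $h_t(\Pi)$ form a path in $Y_n(q\Z_cq)$ that starts at $q\otimes1_n$. A \emph{frame} for $\Pi$ is a path $w_t$ in $q\Z_cq\otimes\K$ such that
\[ w_0=w_t^*w_t=q\otimes1_n,\qquad w_tw_t^*=h_t(\Pi),\qquad s(w_t)=1_n. \]
Frames exist by Lemma \ref{lem:proj}(1). Any two differ by right multiplication by a path, starting at $1$, in the group $\{u\in U_n(q\Z_cq):s(u)=1\}$. So the frames for $\Pi$ form a contractible space, and any two continuous choices of frames are homotopic. As $\Pi$ varies, these spaces form a bundle, which is locally trivialized by the unitaries $u(h_t(\Pi'),h_t(\Pi))$. A locally trivial bundle with contractible fiber over a metrizable space has a section \cite{Dol}. Choose one, and set
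\[ f(\Pi)=w_1^*(v_o\otimes1_n)\in\Mat_n(q\Z_cp). \]
We have $h_1(\Pi)=h(\Pi)+v_ov_o^*\otimes1_n$. It follows that $f(\Pi)^*f(\Pi)=p\otimes1_n$, that $s(f(\Pi))=1$, and that the cokernel of $f(\Pi)$ is $w_1^*h(\Pi)w_1$. This proves (1).

For (2), we may use any continuous choice of frames over $C_n$. Let $\iota^t$ be the column \eqref{eq:iotanabla} for the connection $(q,t\theta)$. Then $\iota^0=\be q$ and $s(\iota^t)=\be$, so $w_t=\rho_*(\iota^t\be^T)$ is a frame for $\alpha(\rho)$. Since $v$ is parallel when $t=1$, we have $\iota^1(x)v(x)=\be v_o$. Hence $\iota^1(x)^*\be v_o=v(x)$, and this frame produces the matrix $\rho_*(v)$. The homotopy $\rho_*\big(\Delta(\Delta^*\Delta)^{-\tau/2}\big)$, for $0\le\tau\le1$, joins it to $\rho_*(\Delta)$, which is the image of $\rho$ under the inclusion.
\end{proof}

\subsection{The tautological bundle is the cokernel of a pencil}

\begin{prop}\label{prop:back}
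For every $k$ there exist $c$ and a unital $*$-homomorphism $\sigma\colon e_o\Z_ce_o\to\HH_k$ such that $\sigma\circ h$ is homotopic to the quotient map $\HH\to\HH_k$.
\end{prop}
\begin{proof}
Let $J$ be the unilateral shift on $\ell^2$, and let $\varpi=1-JJ^*$, a projection of rank one. Put $\mathcal B=\Mat_r(\HH_k)\otimes_{\min}B(\ell^2)$. The function
\[ V(x)=Q(x)\otimes J+(1-Q(x))\otimes1 \]
takes values in the isometries of $\mathcal B$, and its cokernel is $Q(x)\otimes\varpi$.

Approximate $V$ by a polynomial in $x$, and then apply \eqref{eq:higman} with $g$ a coordinate function. This joins $V\oplus1_m$, through left invertible elements of $C(M,\Mat_{m+1}(\mathcal B))$, to an affine function of $x$. The coefficients of that function form a $c$-pencil for some $c$. They give a homomorphism $\lambda\colon q\Z_cq\to\Mat_{m+1}(\mathcal B)$ that takes $e(x)$ to the cokernel of this pencil.

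Identify $\Mat_r(\HH_k)$ with the corner cut out by $(1\otimes\varpi)\oplus0$, and $\HH_k$ with the smaller corner cut out by $Q(o)$. Homotopic projections are equivalent. So there is a continuous function $u$ with $u^*u=\lambda(e)$ and $uu^*=Q$. Define
\[ \sigma(a)=u(o)\lambda(a)u(o)^*\in\HH_k. \]

Let $\iota_1,\dots,\iota_r$ be the entries of the column \eqref{eq:iotanabla} for $(e,0)$. Each element $u(o)\lambda(\iota_i(x))u(x)^*$ lies in $Q(o)\Mat_r(\HH_k)$, so it is a row of length $r$ over $\HH_k$. Stack these rows into a matrix $u'(x)$. By \eqref{eq:iotanabla},
\[ u'^*u'=Q,\qquad u'u'^*=\sigma h(Q),\qquad u'(o)=\be\be^T. \]
Now apply Proposition \ref{prop:interpolate}.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:main}
The map $\alpha\colon C_n(M)\to Y_n(\HH(M))$ is a weak homotopy equivalence.
\end{theorem}
\begin{proof}
Fix $k$. Choose $c$ and $\sigma$ by Proposition \ref{prop:back}, and then $c'$ by Theorem \ref{thm:zigzag}. Choose $l\ge k$ so that the homotopy $h_t$ for $\Z_{c'}$ and the homotopy of Proposition \ref{prop:back} both factor through $\HH_l$. We claim that, for all $j\ge0$,
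\begin{enumerate}[(a)]
\item the map $\alpha_*\colon\pi_jC_n\to\pi_jY_n(\HH_l)$ is injective, and
\item the images of $\pi_jC_n$ and $\pi_jY_n(\HH_l)$ in $\pi_jY_n(\HH_k)$ are equal.
\end{enumerate}
Let $f'\colon Y_n(\HH_l)\to T_0(c')$ be given by Proposition \ref{prop:forward}, and let $f$ be its composite with $T_0(c')\to T_0(c)$. We use the homotopy in Proposition \ref{prop:forward}(2) to change basepoints, so that $f'_*\alpha_*$ is the map induced by the inclusion. Then (a) follows from Theorem \ref{thm:zigzag}(1).

For (b), suppose first that $j\ge1$, and let $a\in\pi_jY_n(\HH_l)$. By Theorem \ref{thm:zigzag}(2), there is $b\in\pi_jC_n$ with $f_*(a)=f_*\alpha_*(b)$ in $\pi_jT(c)$. Let $S=S^j$, and let $\Pi\colon S\to Y_n(\HH_l)$ represent $a\cdot\alpha_*(b)^{-1}$. When $j=0$, let $S$ be a point and let $\Pi$ be arbitrary. In either case, for large $m$, the family $f(\Pi)\oplus1_m$ is homotopic in $T_m(c)$ to the constant $(\Delta(o)\otimes1_n)\oplus1_m$. It remains to show that the image $\Pi_k$ of $\Pi$ in $Y_n(\HH_k)$ is homotopic to the constant map $1_n$.

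Taking cokernels and using Proposition \ref{prop:forward}(1), we find that $h(\Pi)\sim e_o\otimes1_n$ as families over $S$. A partial isometry between these projections lies in $e_o\Z_ce_o\otimes\K$, so we may apply $\sigma$ to it. Together with Proposition \ref{prop:back}, this gives
\[ \Pi_k\sim\sigma h(\Pi)\sim1_n. \]
Let $z$ satisfy $z^*z=1_n$ and $zz^*=\Pi_k$. Then $\chi(z)$ takes values in $U(n)$. Replacing $z$ by $z\chi(z)^*$, we may assume that $\chi(z)=1_n$. By Lemma \ref{lem:proj}, the map $\Pi_k$ is freely homotopic to $1_n$, so its class is trivial. This proves (b).

By (a) and (b), the inverse system $\pi_jY_n(\HH_k)$ satisfies the Mittag-Leffler condition, and $\alpha_*$ identifies its limit with $\pi_jC_n$. The space $Y_n(\HH)$ is the limit of a tower of Serre fibrations, so there is a Milnor exact sequence \cite[IX.3.1]{BK}
\[ *\to{\lim}^1\,\pi_{j+1}Y_n(\HH_k)\to\pi_jY_n(\HH)\to\lim\pi_jY_n(\HH_k)\to*. \]
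The Mittag-Leffler condition makes the $\lim^1$ term trivial, and the theorem follows.
\end{proof}

\section{Relating the Holonomy Algebra to Path Spaces}\label{section finale}

Let $\U(x,y)$ be the space of unitary elements of $\HH(x,y)$ with augmentation $1$. The groups $\U(x,x)$ form a space over $M$, which we topologize as
\[ \U_M=\{(x,u)\in M\times\Mat_r(\HH):u^*u=uu^*=Q(x),\ \chi(u)=\be\be^T\}. \]
We will also use the space
\[ V_n=\{z\in\HH\otimes\K:z^*z=1_n,\ \chi(z)=1_n\}. \]
It is contractible, by the homotopy \eqref{eq:rotate} with $\Pi=1_n$ and the isometries that follow it. By Lemma \ref{lem:proj}, the map $V_n\to Y_n(\HH)$ given by $z\mapsto zz^*$ is a Serre fibration, and so is $\U_M\to M$.

\begin{theorem}\label{thm:paths}
Parallel transport gives weak homotopy equivalences
\[ P_{x,y}M\to\U(x,y),\qquad\CC^\times\times P_{x,y}M\to\HH(x,y)^\times,\qquad LM\to\U_M, \]
where $LM$ is the free loop space.
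\end{theorem}
\begin{proof}
Take $o=x$, and let $P_oM$ be the space of smooth paths starting at $o$. The map $P_oM\to V_1$ given by $\gamma\mapsto\iota(\gamma(1))P(\gamma)\be^T$ is continuous by Proposition \ref{prop:taut}. It is a map of Serre fibrations that covers $\alpha=Q\colon M\to Y_1(\HH)$. Both total spaces are contractible, and the map of bases is a weak equivalence by Theorem \ref{thm:main}. So the maps of fibers are weak equivalences. The fiber over $Q(y)$ is $\iota(y)\U(o,y)\be^T$, which proves the first claim.

The homotopy $a\mapsto a(a^*a)^{-t/2}$ retracts $\HH(x,y)^\times$ onto $U(1)\times\U(x,y)$, and this gives the second claim. The third map is a map of Serre fibrations over $M$, and it is a weak equivalence on fibers by the first claim.
\end{proof}

\begin{remark}
The same description covers the square, sphere and torus spaces considered in \cite{GR}. For any finite complex $S$, Theorem \ref{thm:main} shows that the space of maps $S\to M$ is weakly equivalent to the space of projections in $C(S,\HH\otimes\K)$ with augmentation $1_1$. No connectivity of $M$ is required.
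\end{remark}

For the next statement we use Segal's theorem \cite{Seg}; see also \cite{DN}. It says that if $M$ is a connected finite complex and $C_n\to C_{n+1}$ adds a copy of the basepoint, then $\colim_n\pi_jC_n(M)\cong\widetilde{ku}_j(M)$. The formula $\alpha(\rho)=\rho_*(Q)$ makes sense for every $*$-homomorphism $\rho\colon C(M)\to\K$, once $\Mat_r(\K)$ is identified with $\K$.

\begin{theorem}\label{thm:segal}
The map $\alpha\colon\Hom(C(M),\K)\to\Proj(\HH\otimes\K)$ is a weak homotopy equivalence. Every projection in $\HH\otimes\K$ is equivalent to some $1_n$. The group $U_n(\HH)$ is weakly equivalent, as a space, to the product of $U(n)$ with the based loop space of $C_n(M)$, and
\[ \colim_n\pi_jU_n(\HH)\cong ku_{j+1}(M)\qquad(j\ge0). \]
\end{theorem}
\begin{proof}
The two spaces are locally trivial bundles over $\Proj(\K)$, by means of $\rho\mapsto\rho(1)$ and $\chi$. The map $\alpha$ covers the homotopy equivalence induced by the corner inclusion $\K\to\Mat_r(\K)$. Over projections of rank $n\ge1$, the map on fibers is that of Theorem \ref{thm:main}.

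In rank zero both fibers are points. Indeed, suppose $\chi(\Pi)=0$. Any unitary connection $E$ is a summand of a connection on a trivial bundle, and that connection is joined to the trivial one by a straight line. The rank of the image of $\Pi$ is constant along the line by Proposition \ref{prop:hol}, so $\Pi_E=0$. This proves the first claim.

The second claim follows from Lemma \ref{lem:proj}(2), since each $Y_n(\HH)$ is path connected. Finally, $U_n(\HH)$ is the semidirect product of $U(n)$ with the kernel of $\chi$. That kernel is the fiber of $V_n\to Y_n(\HH)$, so it is weakly equivalent to the loop space of $C_n$. These identifications are compatible with increasing $n$. The colimit is therefore $\pi_jU\oplus\widetilde{ku}_{j+1}(M)\cong ku_{j+1}(M)$.
\end{proof}

A smooth based map $\beta\colon N\to M$ satisfies $|\beta^*E|\le C|E|$ for a constant $C$. It therefore induces an augmented homomorphism $\beta_*\colon\HH(N)\to\HH(M)$ with $\beta_*P(\gamma)=P(\beta\circ\gamma)$.

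\begin{theorem}\label{thm:faithful}
The assignment $\beta\mapsto\beta_*$ induces a bijection from based homotopy classes of maps $N\to M$ to homotopy classes of augmented homomorphisms $\HH(N)\to\HH(M)$.
\end{theorem}
\begin{proof}
An augmented homomorphism $\varphi$ gives a based map $\varphi(Q_N)\colon N\to Y_1(\HH(M))$. By Theorem \ref{thm:main}, this map is homotopic to $Q_M\circ\beta$ for a unique based homotopy class $\Theta(\varphi)=[\beta]$. Homotopic homomorphisms have the same image under $\Theta$.

Suppose $\Theta(\varphi_0)=\Theta(\varphi_1)$. Lemma \ref{lem:proj}, applied to based families, gives a continuous partial isometry $u$ from $\varphi_0(Q_N)$ to $\varphi_1(Q_N)$ with $u(o)=\chi(u)=\be\be^T$. By Proposition \ref{prop:interpolate}, the homomorphisms $\varphi_0$ and $\varphi_1$ are homotopic. So $\Theta$ is injective on homotopy classes.

Now let $\beta$ be smooth and based. The function $x\mapsto\iota_M(\beta(x))\,\beta_*(\iota_N(x))^*$ is a continuous partial isometry from $\beta_*(Q_N)$ to $Q_M\circ\beta$. Its augmentation and its value at the basepoint are both $1_1$. By Lemma \ref{lem:proj}, we have $\Theta(\beta_*)=[\beta]$. Every based homotopy class contains a smooth map. Hence $\Theta$ is a bijection, and its inverse is induced by $\beta\mapsto\beta_*$.
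\end{proof}

\begin{example}
Theorem \ref{thm:paths} gives $\pi_3(\HH(S^3)^\times)\cong\pi_4S^3=\mathbb Z/2$, a group that real iterated integrals cannot detect in cohomology. The lens spaces $L(5,1)$ and $L(5,2)$ have quasi-isomorphic de Rham algebras and equivalent categories of flat connections. They are not homotopy equivalent, so by Theorem \ref{thm:faithful} their augmented holonomy algebras are not homotopy equivalent either.
\end{example}

\end{document}
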